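# A short proof of Gaussian decay for spread-out lace expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hara, van der Hofstad and Slade, in the general form due to Liu and Slade, that the critical two-point function of a spread-out model with a lace expansion is asymptotic to a multiple of $|x|^{2-d}$. The proof rests on one bound for the heat kernel of a signed step distribution, obtained by cutting the steps at the diffusive scale. Integrating this bound in time closes the bootstrap, and using it for dominated convergence gives the asymptotic formula. The hypotheses $d>4$ and $\rho>(d-8)/2$ of Liu and Slade are not needed.

## 1. Introduction

### 1.1 Setting

Throughout, $d>2$. We write $\langle x\rangle=|x|\vee1$, $\delta(x)=\mathbf 1_{x=0}$, and $\hat f(k)=\sum_{x\in\mathbb Z^d}f(x)e^{ik\cdot x}$ for $k\in\mathbb T^d=(-\pi,\pi]^d$. A function is *symmetric* if it is invariant under permutations and sign changes of the coordinates.

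The setting is that of [LS2]. Let $v\ge0$ be bounded, symmetric and supported in $[-1,1]^d$, with integral $1$. Of the piecewise regularity assumed in [LS2], we need only that $v$ is Riemann integrable. For large $L$, put
$$
D(x)=\frac{v(x/L)}{\sum_y v(y/L)},\qquad \sigma^2=\sum_x|x|^2D(x),\qquad S_\mu=\sum_{n\ge0}\mu^nD^{*n}\quad(0\le\mu\le1).
$$
For $L\ge L_0(d,v)$ we have the standard bounds
$$
0\le D\le CL^{-d}\mathbf 1_{[-L,L]^d},\qquad 1-\hat D(k)\ge c\,(L^2|k|^2\wedge1), \tag{1}
$$
and hence $cL^2\le\sigma^2\le dL^2$. The Appendix includes a proof of (1).

Fix $\varepsilon\in(0,2)$. Fix also a constant $K_S>0$ such that $S_1(x)\le K_SL^{-2+\varepsilon}|x|^{2-d}$ for all $x\ne0$ and all large $L$. We prove in Section 4 that such a constant exists.

**Assumption A.** For some $z_c\ge1$, the symmetric functions $G_z:\mathbb Z^d\to[0,\infty]$, $z\in[1,z_c]$, satisfy:

1. $\sum_xG_{z_c}(x)=\infty$;
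2. for $z<z_c$, $G_z$ is summable and $G_z(x)=o(|x|^{2-d})$ as $|x|\to\infty$;
3. for each $x$, $G_z(x)$ is non-decreasing and continuous in $z\in[1,z_c]$;
4. $G_1\le S_1$.

Define
$$
b(z)=\max\Big\{\sup_{x\ne0}\frac{G_z(x)}{K_SL^{-2+\varepsilon}|x|^{2-d}},\ 3(z-1)\Big\}.
$$

**Assumption B.** There are constants $K,\rho>0$ and numbers $\eta_L\to0$ as $L\to\infty$ with the following property. Whenever $b(z)\le3$, either
$$
G_z=\delta+zD*G_z+\Pi_z*G_z \tag{2}
$$
or
$$
G_z=h_z+zD*h_z*G_z, \tag{3}
$$
where $f=\Pi_z$, respectively $f=h_z-\delta$, is symmetric and satisfies
$$
|f(x)|\le KL^{-2+\varepsilon}\big(\delta(x)+\eta_L\langle x\rangle^{-d-2-\rho}\big). \tag{4}
$$

These are Assumptions 1.3–1.5 of [LS2], without the restriction $\rho>(d-8)/2$. As in [LS2], the model-dependent diagrammatic estimate (4) is a hypothesis. That paper gives references for its verification for self-avoiding walk, the Ising model, percolation, and lattice trees and animals.

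**Theorem 1.** *Let $d>2$ and suppose that Assumptions A and B hold. There is an $L_2$ such that, for all $L\ge L_2$,*
$$
G_{z_c}(x)\sim\frac{\lambda}{\sigma^2}\,\frac{a_d}{|x|^{d-2}}\quad(|x|\to\infty),\qquad a_d=\frac{d\,\Gamma(\frac{d-2}2)}{2\pi^{d/2}},
$$
*with $\lambda=1+O(L^{-2+\varepsilon})$. In cases (2) and (3), respectively,*
$$
\frac1\lambda=z_c+\frac1{\sigma^2}\sum_x|x|^2\Pi_{z_c}(x),\qquad
\frac1\lambda=z_c+\frac{z_c^2}{\sigma^2}\sum_x|x|^2h_{z_c}(x). \tag{5}
$$

This contains the main theorem of Liu and Slade [LS2, Theorem 1.7].

### 1.2 Previous work

Hara, van der Hofstad and Slade [HHS] first proved the asymptotic formula for spread-out models, with an error term and for every $\rho>0$. Hara [H] proved a general "Gaussian lemma" for a fixed signed kernel. Both proofs involve long Fourier estimates. Simpler arguments for weakly self-avoiding walk were found by Bolthausen, van der Hofstad and Kozma [BHK] and by Slade [S].

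Liu and Slade extended Slade's method to general kernels [LS1] and then to spread-out models [LS2]. Theirs is the simplest previous proof of the theorem that we know. It compares $G_z$ with a moment-matched multiple of $S_\mu$. It then compares $S_1$ with the nearest-neighbour Green function, whose asymptotics are quoted. Each comparison needs $L^p$ estimates, with tracked dependence on $L$, for at least $d-2$ weak derivatives of a quotient of Fourier transforms.

Recent methods that avoid the lace expansion give bounds up to constants for spread-out percolation [DP], and upper bounds of order $|x|^{2-d+\varepsilon}$ for many models [DMPS]. They start from different hypotheses and do not give the asymptotic formula.

### 1.3 What is new

The contribution is the proof. Both comparisons and all the derivative estimates are replaced by one lemma (Lemma 2). We use no random walk asymptotics and no result from the papers above. The only Fourier tools are the inversion formula and Parseval's identity.

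Sections 2–4 prove Theorem 1. Compared with [LS2], the theorem allows every $\rho>0$, and it allows $d=3,4$ without any continuity assumption on $z\mapsto\Pi_z$.

Section 5 is not needed for Theorem 1. It shows that the same argument gives the error term $O_L(|x|^{2-d-s})$ for every $s<\rho\wedge2$. It also reproves Hara's lemma, with the error exponent that [LS1] expects in all dimensions.

Several ideas are borrowed. The bootstrap and the reduction of (2) to (3) come from [HHS]. Writing a Green function as a time integral, with a Gaussian approximation at large times, is the plan of [HHS] and [H]. Separating long jumps and exponentially tilting the short ones is classical for jump processes (Meyer's decomposition and Davies' method; see [BGK, KS]). Our observation is that, for convolution kernels, this last technique needs no positivity and gives the uniformity in $L$ that the bootstrap requires.

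## 2. The heat kernel bound

For $r\ge1$, let
$$
\phi_r(x)=\frac{r^2}{(r+|x|)^{d+2}}\le\frac1{(r+|x|)^d}.
$$
There is a constant $C=C(d)$ such that
$$
\sum_x\phi_r(x)\le C,\qquad \phi_{r'}*\phi_r\le C\phi_r\quad(1\le r'\le r). \tag{6}
$$
For the first bound, use $\phi_r\le r^{-d}$ on $|x|\le r$ and $\phi_r\le r^2|x|^{-d-2}$ elsewhere. For the second, if $|x|\le r$ then $(\phi_{r'}*\phi_r)(x)\le Cr^{-d}\le C\phi_r(x)$. If $|x|>r$, then in each term $\phi_{r'}(y)\phi_r(x-y)$ one argument has length at least $|x|/2$. That factor is at most $r^2(|x|/2)^{-d-2}\le C\phi_r(x)$, and we sum the other.

For $f\in\ell^1(\mathbb Z^d)$, let $\exp(f)=\sum_{n\ge0}f^{*n}/n!$. Its Fourier transform is $e^{\hat f}$, and $\exp(f+g)=\exp(f)*\exp(g)$.

**Lemma 2.** *Let $L,M\ge1$ and let $D$ be any function with $0\le D\le ML^{-d}\mathbf 1_{[-L,L]^d}$. Let $J:\mathbb Z^d\to\mathbb R$ be even, with*
$$
|J|\le M\phi_L,\qquad \sum_x|x|^2|J(x)|\le ML^2,\qquad 1-\hat J(k)\ge M^{-1}(L^2|k|^2\wedge1). \tag{7}
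$$
*For $t\ge0$, put $p_t=e^{-t}\exp(tJ)$ and $r=L\sqrt{1+t}$. Then*
$$
|D*D*p_t|\le C\phi_r,\qquad C=C(d,M).
$$

The factor $D*D$ serves only to spread the atom of $p_t$ at the origin over the scale $L$.

*Proof.* Split the steps at length $r$: let $A=J\mathbf 1_{|x|\le r}$ and $B=J-A$. Then
$$
D*D*p_t=q*\exp(tB),\qquad q=e^{-t}D*D*\exp(tA). \tag{8}
$$

*Long steps.* Since $tL^2\le r^2$, we have
$$
t|B(x)|\le Mr^2|x|^{-d-2}\mathbf 1_{|x|>r}\le C\phi_r(x).
$$
By (6),
$$
|\exp(tB)-\delta|\le\sum_{n\ge1}\frac{C^n}{n!}\,\phi_r\le C\phi_r. \tag{9}
$$

*Short steps.* Let $\theta\in\mathbb R^d$ with $|\theta|=1/r$, and write $f_\theta(x)=e^{\theta\cdot x}f(x)$. This operation respects convolution, so $q_\theta=e^{-t}D_\theta*D_\theta*\exp(tA_\theta)$. Since $J$ is even,
$$
\operatorname{Re}\hat A_\theta(k)-\hat J(k)=\sum_{|y|\le r}J(y)\big(\cosh(\theta\cdot y)-1\big)\cos(k\cdot y)-\sum_{|y|>r}J(y)\cos(k\cdot y).
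$$
In both sums, the coefficient of $J(y)$ is at most $|y|^2/r^2$ in absolute value. The right side is therefore at most $ML^2/r^2=M/(1+t)$. Hence
$$
|\hat q_\theta(k)|\le e^M|\hat D_\theta(k)|^2e^{-t(1-\hat J(k))}
\le C|\hat D_\theta(k)|^2\big(e^{-r^2|k|^2/M}+e^{-t/M}\big).
$$
The last step uses (7) and the inequality $t(L^2|k|^2\wedge1)\ge(r^2|k|^2\wedge t)-1$.

Now $0\le D_\theta\le e^{\sqrt d}D$. Thus $|\hat D_\theta|\le C$, and $\int_{\mathbb T^d}|\hat D_\theta|^2\le CL^{-d}$ by Parseval's identity. Fourier inversion gives
$$
e^{\theta\cdot x}|q(x)|\le C\big(r^{-d}+L^{-d}e^{-t/M}\big)\le Cr^{-d}.
$$
Choosing $\theta$ with $\theta\cdot x=|x|/r$, we obtain
$$
|q(x)|\le Cr^{-d}e^{-|x|/r}\le C\phi_r(x). \tag{10}
$$
Insert (9) and (10) in (8), and apply (6). ∎

## 3. Solving the convolution equation

From now on, $D$ is as in Section 1.1.

**Proposition 3.** *Let $\rho>0$. There are $\beta,C>0$, depending only on $d,v,\rho$, with the following property. Let $L\ge L_0$ and $z\in[\frac12,2]$, and let $h$ be symmetric with*
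$$
|h(x)-\delta(x)|\le\beta\langle x\rangle^{-d-2-\rho}.
$$
*Suppose that $G:\mathbb Z^d\to[0,\infty)$ solves $G=h+zD*h*G$, and that $\sup_x\langle x\rangle^{d-2}G(x)<\infty$. Put $\chi=\sum_xG(x)\in(0,\infty]$. Then:*

**(a)** *$1-z\hat h(0)=\hat h(0)/\chi\ge0$.*

**(b)** *$|G(x)-h(x)|\le CL^{-2}(L+|x|)^{2-d}$ for all $x$.*

**(c)** *If $\chi=\infty$, then $\kappa=\sigma^2+z\sum_x|x|^2h(x)$ is positive, and*
$$
G(x)\sim\frac{\hat h(0)}{\kappa}\,\frac{a_d}{|x|^{d-2}}\qquad(|x|\to\infty).
$$

*Proof.* Put $J=zD*h$, so that $G=h+J*G$. Take $\beta\le1$ small enough that $\hat h(0)\ge\frac12$.

**(a)** We sum the equation against a slowly varying weight. Let $m=2+\rho/2$ and $w(x)=(1+|x|/R)^{-m}$. Since $m>2$, the sum $\chi_R=\sum_xw(x)G(x)$ is finite. It increases to $\chi$ as $R\to\infty$. By the triangle inequality,
$$
|w(x+y)-w(x)|\le w(x)\big[(1+|y|/R)^m-1\big].
$$
Since $\sum_y|y|^m|J(y)|<\infty$, dominated convergence gives
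$$
\sum_yJ(y)w(x+y)=\big(\hat J(0)+o(1)\big)w(x)\qquad(R\to\infty),
$$
uniformly in $x$. Multiplying $G=h+J*G$ by $w$ and summing, we find
$$
\chi_R=\hat h(0)+o(1)+\big(\hat J(0)+o(1)\big)\chi_R.
$$
Divide by $\chi_R$, let $R\to\infty$, and use $\hat J(0)=z\hat h(0)$.

**(b)** We first check (7), with $M$ depending only on $d,v,\rho$. Since $|h|\le C\phi_1$ and $D\le C\phi_L$, (6) gives $|J|\le C\phi_L$. By symmetry,
$$
\sum_x|x|^2|J(x)|\le z\sum_y(\sigma^2+|y|^2)|h(y)|\le CL^2.
$$
Also,
$$
|\hat h(0)-\hat h(k)|\le\sum_{y\ne0}|h(y)|\,(1-\cos(k\cdot y))\le C\beta(|k|^2\wedge1).
$$
So (a) and (1) give
$$
1-\hat J(k)\ge\hat J(0)-\hat J(k)=z\hat h(0)\big(1-\hat D(k)\big)+z\hat D(k)\big(\hat h(0)-\hat h(k)\big)\ge(c-C\beta)(L^2|k|^2\wedge1).
$$
This proves (7) when $\beta$ is small.

Put $u_t=h*J*J*p_t$. Since $J*J=z^2h*h*D*D$, Lemma 2 and (6) give
$$
|J*J*p_t|+|u_t|\le C\phi_r,\qquad r=L\sqrt{1+t}. \tag{11}
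$$
The function $G$ is bounded, and $\frac{d}{dt}p_t=p_t*(J-\delta)$ in $\ell^1$. Hence $\frac d{dt}(p_t*G)=-p_t*h$, that is,
$$
G=\int_0^Tp_t*h\,dt+p_T*G.
$$
Substitute this in the last term of $G=h+J*h+J*J*G$, and let $T\to\infty$. By (11), $J*J*p_T$ is bounded in $\ell^1$ and tends to $0$ uniformly. Since $G$ vanishes at infinity, $J*J*p_T*G\to0$ pointwise. Therefore
$$
G=h+J*h+\int_0^\infty u_t\,dt. \tag{12}
$$
Now $|(J*h)(x)|\le C\phi_L(x)\le CL^{-2}(L+|x|)^{2-d}$. By (11) and $dt=2L^{-2}r\,dr$,
$$
\int_0^\infty|u_t(x)|\,dt\le\frac C{L^2}\int_L^\infty\frac{r\,dr}{(r+|x|)^d}\le\frac C{L^2(L+|x|)^{d-2}}.
$$
This proves (b).

**(c)** Here $L$ is fixed. By (a), $\hat J(0)=z\hat h(0)=1$, so $\sum_x|x|^2J(x)=\kappa$. By symmetry and Taylor's theorem,
$$
1-\hat J(k)=\frac{\kappa|k|^2}{2d}+o(|k|^2)\qquad(k\to0).
$$
By (7), $1-\hat J(k)\ge c|k|^2$ on $\mathbb T^d$. In particular, $\kappa>0$. Let
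$$
g_t(x)=\int_{\mathbb R^d}e^{-t\kappa|k|^2/(2d)}e^{-ik\cdot x}\frac{dk}{(2\pi)^d}=\Big(\frac d{2\pi\kappa t}\Big)^{d/2}e^{-d|x|^2/(2\kappa t)}.
$$
Since $\hat u_t=\hat h\hat J^2e^{-t(1-\hat J)}$, Fourier inversion and dominated convergence give, as $t\to\infty$,
$$
t^{d/2}\sup_x|u_t(x)-\hat h(0)g_t(x)|\le\int_{\mathbb R^d}\Big|\hat u_t\big(k/\sqrt t\big)\mathbf 1_{\sqrt t\,\mathbb T^d}(k)-\hat h(0)e^{-\kappa|k|^2/(2d)}\Big|\,dk\longrightarrow0. \tag{13}
$$

The first two terms of (12) are $O(|x|^{-d-2})$. The substitution $t=\tau|x|^2$ therefore gives
$$
|x|^{d-2}G(x)=o(1)+\int_0^\infty|x|^d\,u_{\tau|x|^2}(x)\,d\tau.
$$
By (11) and $r\ge\sqrt\tau|x|$, the integrand is at most $C(1+\sqrt\tau)^{-d}$ in absolute value. This is integrable because $d>2$. For each $\tau>0$, (13) identifies the limit of the integrand as $|x|\to\infty$. By dominated convergence,
$$
|x|^{d-2}G(x)\longrightarrow\hat h(0)\int_0^\infty\Big(\frac d{2\pi\kappa\tau}\Big)^{d/2}e^{-d/(2\kappa\tau)}\,d\tau=\frac{\hat h(0)\,a_d}\kappa.
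$$
The last equality follows by taking $d/(2\kappa\tau)$ as the variable of integration. ∎

## 4. Proof of Theorem 1

All conditions that $L$ be large are independent of $z$.

**Step 1: the random walk.** For $\mu\in[\frac12,1)$, the function $S_\mu$ solves $S_\mu=\delta+\mu D*S_\mu$. It decays exponentially because $D$ has finite range. Apply Proposition 3(b) with $h=\delta$, and let $\mu\uparrow1$. This gives
$$
S_1(x)\le\delta(x)+CL^{-2}(L+|x|)^{2-d}.
$$
So $K_S$ exists. By A4, $b(1)\le1$ and $G_1(0)<\infty$.

**Step 2: reduction to (3).** Suppose that $b(z)\le3$ and $G_z(0)<\infty$. Then $z\le2$ and $\sup_x\langle x\rangle^{d-2}G_z(x)<\infty$.

In case (2), we have $\|\Pi_z\|_1\le CL^{-2+\varepsilon}\le\frac12$ for large $L$. Put $h_z=\sum_{n\ge0}\Pi_z^{*n}$. Convolving the identity $(\delta-\Pi_z)*G_z=\delta+zD*G_z$ with $h_z$ gives (3).

We have $|h_z(0)-1|\le2\|\Pi_z\|_1$. If $n$ steps add up to $x\ne0$, one of them has length at least $|x|/n$. Therefore, for $x\ne0$,
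$$
|h_z(x)|\le\sum_{n\ge1}n\,2^{1-n}KL^{-2+\varepsilon}\eta_L\Big(\frac n{|x|}\Big)^{d+2+\rho}\le\frac{CL^{-2+\varepsilon}\eta_L}{|x|^{d+2+\rho}}.
$$
Thus $h_z-\delta$ satisfies (4) with a larger constant $K$. In either case, Proposition 3 applies to $G_z$ and $h_z$ when $L$ is large.

**Step 3: the bootstrap.** For $z$ as in Step 2, Proposition 3(a) gives
$$
z\le1/\hat h_z(0)=1+O(L^{-2+\varepsilon}). \tag{14}
$$
Proposition 3(b) gives $G_z(0)\le C$ and
$$
G_z(x)\le C(\eta_L+L^{-\varepsilon})\,L^{-2+\varepsilon}|x|^{2-d}\qquad(x\ne0).
$$
Hence $b(z)\le1$ when $L$ is large. By A2, $G_z(0)<\infty$ for $z<z_c$. So $b$ takes no value in $(1,3]$ on $[1,z_c)$.

The function $b$ is continuous on $[1,z']$ for each $z'<z_c$. Indeed, by A2 and A3, the continuous functions $z\mapsto|x|^{d-2}G_z(x)$ tend to $0$ uniformly on $[1,z']$ as $|x|\to\infty$. Since $b(1)\le1$, we conclude that $b(z)\le1$ and $G_z(0)\le C$ on $[1,z_c)$.

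By A3, or by Step 1 if $z_c=1$, it follows that $b(z_c)\le1$ and $G_{z_c}(0)<\infty$.

**Step 4: the critical point.** By Steps 2 and 3, Proposition 3 applies at $z=z_c$. There $\chi=\infty$ by A1, so part (a) gives $\hat h_{z_c}(0)=1/z_c$. Part (c) now gives the asymptotic formula with $\lambda=\sigma^2/(z_c\kappa)$, which is the second formula in (5).

In case (2), the identity $\hat h_{z_c}=1/(1-\hat\Pi_{z_c})$ gives
$$
\sum_x|x|^2h_{z_c}(x)=z_c^{-2}\sum_x|x|^2\Pi_{z_c}(x),
$$
and the first formula in (5) follows. Finally, (4), (5) and (14) give $\lambda=1+O(L^{-2+\varepsilon})$. ∎

## 5. Complements

In this section, constants may depend on everything except $x$, $k$ and $t$.

**Proposition 4.** *In Proposition 3(c), and hence in Theorem 1, the two sides of the asymptotic formula differ by $O(|x|^{2-d-s})$, for every $s\in(0,\rho\wedge2)$.*

*Proof.* Fix $\gamma$ with $s<\gamma<\rho\wedge2$. For $x\ne0$, put
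$$
T=|x|^{2\alpha},\qquad\alpha=\frac{d-2+s}{d-2+\gamma}<1.
$$
We have $\int_0^\infty g_t(x)\,dt=a_d\kappa^{-1}|x|^{2-d}$. By (12), it suffices to bound $\int_0^\infty|u_t(x)-\hat h(0)g_t(x)|\,dt$.

*Times $t\le T$.* Since $|J(y)|\le C\langle y\rangle^{-d-2-\rho}$, the long steps in Lemma 2 satisfy $t|B|\le Cr^{-\gamma}\phi_r$. So (9) improves to $|\exp(tB)-\delta|\le Cr^{-\gamma}\phi_r$.

By (8), $u_t=f*q*\exp(tB)$, where $f=z^2h^{*3}$ satisfies $|f|\le C\phi_1$. In each term of $(f*q)(x)$, one argument has length at least $|x|/2$. Thus (6) and (10) give
$$
|u_t(x)|\le|(f*q)(x)|+Cr^{-\gamma}\phi_r(x)\le C\big(|x|^{-d-2}+e^{-|x|/(2r)}+r^{2-\gamma}|x|^{-d-2}\big).
$$
Since $r\le C|x|^\alpha$, this is at most $C|x|^{-d-\gamma}$. Likewise, $g_t(x)\le C|x|^{-d}e^{-c|x|^2/t}\le C|x|^{-d-\gamma}$. These times therefore contribute $O(|x|^{2-d-\gamma})$.

*Times $t\ge T$.* Since $\sum_y|y|^{2+\gamma}|J(y)|<\infty$, Taylor's theorem gives, on $\mathbb T^d$,
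$$
1-\hat J(k)=\frac{\kappa|k|^2}{2d}+O(|k|^{2+\gamma}),\qquad \hat h(k)\hat J(k)^2=\hat h(0)+O(|k|^2).
$$
Hence
$$
\big|\hat u_t(k)-\hat h(0)e^{-t\kappa|k|^2/(2d)}\big|\le C\big(|k|^\gamma+t|k|^{2+\gamma}\big)e^{-ct|k|^2}\qquad(k\in\mathbb T^d).
$$
For $t\ge1$, the Gaussian integral outside $\mathbb T^d$ is $O(e^{-ct})$. So $|u_t(x)-\hat h(0)g_t(x)|\le Ct^{-(d+\gamma)/2}$. These times contribute $O(T^{-(d-2+\gamma)/2})=O(|x|^{2-d-s})$. ∎

The error exponent stated in [LS2] is any $s<\rho\wedge2\wedge(\rho-\frac{d-8}2)$. Proposition 4 recovers the larger range of [HHS].

Lemma 2 involves no small parameter, so it also gives Hara's lemma.

**Corollary 5.** *Let $J$ be symmetric, with*
$$
\hat J(0)=1,\qquad|J(x)|\le C\langle x\rangle^{-d-2},\qquad\sum_x|x|^2|J(x)|<\infty,\qquad1-\hat J(k)\ge c|k|^2\quad(k\in\mathbb T^d).
$$
*Put $\kappa=\sum_x|x|^2J(x)$. Then*
$$
\int_{\mathbb T^d}\frac{e^{-ik\cdot x}}{1-\hat J(k)}\frac{dk}{(2\pi)^d}\sim\frac{a_d}{\kappa|x|^{d-2}}.
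$$
*If also $|J(x)|\le C\langle x\rangle^{-d-2-\rho}$ for some $\rho>0$, the error is $O(|x|^{2-d-s})$ for every $s<\rho\wedge2$.*

*Proof.* By Fubini's theorem, the integral equals $\int_0^\infty p_t(x)\,dt$. Lemma 2 with $L=1$ and $D=\delta$ gives $|p_t|\le C\phi_{\sqrt{1+t}}$. The proofs of Propositions 3(c) and 4 now apply with $u_t=p_t$ and $f=\delta$, and with $\hat h\hat J^2$ and $\hat h(0)$ replaced by $1$. ∎

The exponent proved in [H] is $(\rho\wedge2)/d$, and an unpublished improvement to $\rho\wedge2$ is mentioned there. In [LS1], the range $s<\rho\wedge2$ is proved for $d\le8$, a range that can be smaller is proved for $d>8$, and the full range is stated as expected for all $d>2$. Corollary 5 confirms this in the critical case.

## Appendix: proof of (1)

These bounds are standard; see [HS, Appendix A]. The first holds because $v$ is bounded and $\sum_yv(y/L)\sim L^d$.

For the second, $v$ has a positive lower Darboux sum, so $v\ge c$ on some cube. For large $L$, it follows that $D\ge c\ell^{-d}$ on a lattice cube $Q$ with $\ell^d$ points, where $\ell\ge2\vee cL$. Put $\psi(u)=|\ell^{-1}\sum_{j=1}^\ell e^{iju}|\le1$ and $\xi=\|k\|_\infty\le\pi$. Then
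$$
1-\hat D(k)\ge c\ell^{-d}\sum_{x\in Q}\big(1-\cos(k\cdot x)\big)\ge c\Big(1-\prod_{j=1}^d\psi(k_j)\Big)\ge c\big(1-\psi(\xi)\big).
$$
If $\ell\xi\ge2\pi$, then $\psi(\xi)\le1/(\ell\sin(\xi/2))\le\pi/(\ell\xi)\le\frac12$. Otherwise,
$$
2\big(1-\psi(\xi)\big)\ge1-\psi(\xi)^2=\ell^{-2}\sum_{j,j'=1}^\ell\big(1-\cos((j-j')\xi)\big)\ge c\ell^2\xi^2.
$$
Here we kept the terms with $|j-j'|\le\ell/2$ and used $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$. Since $\ell\xi\ge cL|k|$, this proves (1). ∎
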